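\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}

\begin{document}

\begin{abstract}
The lower bounds for the union-closed sets conjecture, from Gilmer's $.01$ to the current $.38288$, are proved by estimating the entropy of a union one coordinate at a time, conditionally on the earlier coordinates of the samples. We show that this method cannot prove the conjecture and is nearly exhausted: no choice of samples, however many and however coupled, gives the constant $.3875$. If the order of the coordinates may be chosen to suit the distribution, two samples still give no constant-factor gain in entropy at $\frac25$. By contrast, Sawin's question, which asks for a gain in the true entropy of the union, is equivalent to the conjecture, and this holds for every value of the constant.
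\end{abstract}

\title{The limits of Gilmer's method for the union-closed sets conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Frankl's conjecture says that a finite union-closed family containing a nonempty set has an element in at least half of its sets. We prove that the method behind the known constants in this problem has less than $.005$ left to gain.

To state this, we need the quantity that the method estimates. For $A\subseteq[n]$, let $A_i$ be the indicator of $i\in A$ and let $A_{<i}=A\cap[i-1]$. We write $H$ for the entropy of a random variable and $h(p)=-p\log p-(1-p)\log(1-p)$, with logarithms to base $2$. For random subsets $A^1,\dots,A^r$ of $[n]$ with union $C$, put
\[ L(A^1,\dots,A^r)=\sum_{i=1}^n H\bigl(C_i \mid A^1_{<i},\dots,A^r_{<i}\bigr). \]
The chain rule gives $L\le H(C)$. So if the $A^j$ take values in a union-closed family $\F$, then $L\le\log|\F|$. Gilmer's method is to show that any family with at least two sets and small element frequencies has random members violating this inequality.

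\begin{theorem}\label{fixed}
There is a family $\A$ of at least two subsets of some $[n]$, with every element in fewer than a proportion $.3875$ of the sets, such that
\[ L(A^1,\dots,A^r)\le\log|\A| \]
for every $r$ and all random members $A^1,\dots,A^r$ of $\A$, with any joint distribution.
\end{theorem}

Equality holds when the $A^j$ all equal one uniform sample. Thus the maximum of $L$ is the same for $\A$ as for a union-closed family of the same size. The samples need not be uniform or identically distributed, and the coupling need not be built coordinate by coordinate.

The quantity $L$ depends on the order of the ground set. The known proofs work for any order, but one might hope to do better by choosing the order carefully. Our second result limits this too.

\begin{theorem}\label{any-order}
For every $\epsilon>0$ there is a distribution $\mu$ on the subsets of a finite set, with nonzero entropy and with every element appearing with probability less than $\frac25$, such that
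\[ L(A,B)\le(1+\epsilon)H(\mu) \]
for every ordering of the ground set and every coupling $(A,B)$ of $\mu$ with itself.
\end{theorem}

Sawin \cite{Sawin} asked whether every distribution of nonzero entropy with all marginals below $\frac12$ has a self-coupling with $H(A\cup B)>H(A)$, and noted that this would imply Frankl's conjecture. The converse is also true. So the obstruction in the first two theorems comes from replacing $H(C)$ by $L$.

\begin{theorem}\label{complete}
For each $u\in(0,\frac12]$, the following are equivalent.
\begin{enumerate}
\item Every finite union-closed family containing a nonempty set has an element in at least a proportion $u$ of its sets.
\item For every such family and every positive probability measure $\mu$ on it that is increasing under inclusion, some element appears with $\mu$-probability at least $u$.
\item Every distribution on the subsets of a finite set, with nonzero entropy and all marginals less than $u$, has a self-coupling $(A,B)$ with $H(A\cup B)>H(A)$.
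\end{enumerate}
\end{theorem}

These results do not settle Frankl's conjecture, and they do not improve the lower bound. They determine, to within $.005$, what the existing approach can give.

Gilmer \cite{Gilmer} introduced that approach and obtained $.01$ from two independent samples. Alweiss, Huang and Sellke \cite{AHS}, Chase and Lovett \cite{CL}, Pebody \cite{Pebody} and Sawin \cite{Sawin} raised this to $\frac{3-\sqrt5}{2}$. Sawin showed that dependent samples give more, which Yu \cite{Yu} and Cambie \cite{Cambie} evaluated as $.38234$. Liu \cite{Liu} introduced conditionally i.i.d.\ couplings, and with them Jiang \cite{Jiang} and Costa and Sadhu \cite{CS} reached $.38288$. Each of these constants comes from showing that an average of values of $L$ exceeds $H(A)$ by a constant factor.

The earlier limitations that I know of concern particular couplings or particular estimates. The examples in \cite{CL,Sawin} show that independent samples stop at $\frac{3-\sqrt5}{2}$. Cambie \cite{Cambie} studied the limit of Sawin's argument, and \cite{Jiang,CS} found the limit $.3828852599\ldots$ of the pointwise inequalities used there. Those results leave open that a better coupling, or a better analysis of $L$, might reach $\frac12$. Theorem \ref{fixed} rules this out.

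Theorem \ref{fixed} follows from the next lemma. For a family $\A$ and $W\subseteq[k]$, let $\A_W=\{A\in\A: A\cap[k]=W\}$.

\begin{lemma}\label{numerical}
Let $u\in(\frac13,\frac12)$ be rational and satisfy
\begin{equation}\label{condition}
h\bigl((1-u)^2\bigr)+2(1-u)\bigl(1-h(u)\bigr)<1 .
\end{equation}
For every $\epsilon>0$ there are integers $1\le k<n$ and a family $\A$ of subsets of $[n]$ such that every $\A_W$ is nonempty, every element lies in at most a proportion $u+\epsilon$ of the sets of $\A$, and
\begin{equation}\label{counting}
\bigl|\{A^1\cup\dots\cup A^r : A^j\in\A_{W_j}\text{ for all }j\}\bigr|\le|\A_{W_1\cup\dots\cup W_r}|
\end{equation}
for all $r\geq 1$ and all $W_1,\dots,W_r\subseteq[k]$.
\end{lemma}

In a union-closed family, the set on the left of \eqref{counting} is contained in the set on the right. Once we condition on the first $k$ coordinates of the samples, only its size matters.

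Here is where \eqref{condition} comes from. Start with the sets $W$ of density $u$ in $[k]$, and give each its own block of $\beta k$ free coordinates. This has entropy about $(h(u)+\beta)k$. Two such sets that overlap more than independent ones would are made to fill each other's blocks, which leaves entropy at most $k$. Such pairs are rare, so this barely changes the frequencies. Other pairs fill about a proportion $u$ of each other's blocks, which leaves at most about $(h((1-u)^2)+2(1-u)\beta)k$. We take $\beta$ just above $1-h(u)$ to defeat the first kind of pair, and then \eqref{condition} defeats the second.

The two layers of sets in our construction come from the example of Chase and Lovett \cite{CL}. Attaching a family to each member of a base family is the fibre bundle construction discussed in Polymath11 \cite{Polymath}. Blocks that are free in one class of sets and filled in others appear in \cite{EIL}, and in a construction of Kahn described and extended by Wang \cite{Wang}. Statement (2) of Theorem \ref{complete} with $u=\frac12$ is a weighted conjecture from \cite{Polymath}, different from the one disproved in \cite{Wang}. Its deduction from (1) is a short application of the Gibbs conditioning principle \cite{Csiszar}.

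\section{Proofs}

We use only one property of $L$. For every $k\le n$,
\begin{equation}\label{cut}
L(A^1,\dots,A^r)\le H(C\cap[k])+H\bigl(C\mid A^1\cap[k],\dots,A^r\cap[k]\bigr).
\end{equation}
To see this, weaken the conditioning in the $i$th term of $L$. For $i\le k$ keep only $C_{<i}$, and for $i>k$ keep only $C_{<i}$ and the sets $A^j\cap[k]$. Then apply the chain rule to each of the two sums.

\begin{proof}[Proof of Theorem \ref{fixed} using Lemma \ref{numerical}]
Take $u=.3874$. We have $h(.6126^2)<.95465$ and $h(.3874)>.96309$, so the left side of \eqref{condition} is less than $.95465+1.2252\cdot.03691<1$. Apply the lemma with $\epsilon<.0001$. The family has at least $2^k\geq 2$ members.

Given random members $A^1,\dots,A^r$, let $W_j=A^j\cap[k]$ and $W=C\cap[k]$. By \eqref{counting}, there are at most $|\A_W|$ possible values of $C$ once $W_1,\dots,W_r$ are known. So \eqref{cut} and Jensen's inequality give
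\[ L\le H(W)+\E\log|\A_W|\le\log\sum_{V\subseteq[k]}|\A_V|=\log|\A| . \qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{numerical}]
Put $x=1-u$, so $\frac12<x<\frac23$. By \eqref{condition} and continuity, we can fix $\beta>1-h(u)$, a small $\eta>0$, and a large integer $P$ with $a=xP$ an integer, so that $y=a/(P-1)$ satisfies
\begin{equation}\label{parameters}
y\le\tfrac23,\qquad x^2+\eta<\tfrac12,\qquad h(x^2+\eta)+2y\beta<h(u)+\beta .
\end{equation}
Let $k$ tend to infinity through values for which $uk$ is an integer. Let $m$ be the least multiple of $\binom{P-1}{a}$ that is at least $\beta k$, and let $D=\lfloor 2ym\rfloor$.

Call $W\subseteq[k]$ \emph{central} if $|W|=uk$, and \emph{large} if $|W|\ge(1-x^2-\eta)k$. No set is both, and supersets of large sets are large. Give each central set $U$ a label $\ell(U)\in[P]$, with the sizes of the label classes differing by at most one.

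The ground set consists of $[k]$, followed by a block $Q$ of size $D$ and a block $E_U$ of size $m$ for each central $U$. To each $e\in E_U$ assign an $a$-element set $S_e\subseteq[P]\setminus\{\ell(U)\}$, using all $\binom{P-1}{a}$ choices equally often within $E_U$.

For $W\subseteq[k]$, define $\A_W$ to consist of the sets $A$ with $A\cap[k]=W$ that obey the following rules.
\begin{itemize}
\item If $W$ is large then $A\cap Q$ is arbitrary. Otherwise $A\cap Q$ is empty.
\item If $W$ is not central then $A$ contains every block $E_U$.
\item If $W$ is central then $A\cap E_W$ is arbitrary. For central $U\ne W$, an element $e\in E_U$ is absent from $A$ exactly when $U\cup W$ is large and $\ell(W)\in S_e$.
\end{itemize}
Let $\A$ be the union of the $\A_W$. Then $|\A_W|$ is $2^m$ for central $W$, is $2^D$ for large $W$, and is $1$ otherwise.

We first check the frequencies. Central sets contribute $2^{(h(u)+\beta+o(1))k}$ members of $\A$. Large sets contribute at most $2^{(h(x^2+\eta)+2y\beta+o(1))k}$, and the remaining sets at most $2^k$. By \eqref{parameters} and $h(u)+\beta>1$, a uniform member of $\A$ lies over a central set with probability $1-o(1)$, and that central set is uniformly distributed. So elements of $[k]$ have frequency $u+o(1)$, and elements of $Q$ have frequency $o(1)$.

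Now fix a central $U$ and $e\in E_U$, and let $W$ be a uniform central set. The hypergeometric variable $|U\cup W|$ has mean $(1-x^2)k$ and variance $O(k)$, so $U\cup W$ is large with probability $1-o(1)$. Also $\ell(W)\in S_e$ with probability $a/P+o(1)=x+o(1)$. Hence $e$ has frequency $u+o(1)$, uniformly in $U$ and $e$.

It remains to prove \eqref{counting}. Fix $W_1,\dots,W_r$ with union $W$. Say that a coordinate \emph{varies} if it belongs to some but not all of the unions on the left of \eqref{counting}. It suffices to show that at most $\log|\A_W|$ coordinates vary.

Suppose some $W_j$ is not central. Then every union contains all the blocks $E_U$, so only coordinates of $Q$ can vary. They vary only if one of the $W_j$ is large. In that case $W$ is large and $\log|\A_W|=D=|Q|$.

Suppose the $W_j$ are central and all equal. Then only the $m=\log|\A_W|$ coordinates of $E_W$ vary.

Finally, suppose the $W_j$ are central and not all equal. Coordinates of $Q$ do not vary. A coordinate $e\in E_U$ varies only if $U$ is one of the $W_j$ and, for every $W_j\ne U$, the set $U\cup W_j$ is large and $\ell(W_j)\in S_e$. So if $W$ is not large, nothing varies. Assume $W$ is large, and let $s$ be the number of distinct labels among the $W_j$. Since $\ell(U)\notin S_e$, nothing varies in $E_U$ if a different $W_j$ has the same label as $U$. In particular nothing varies if $s=1$.

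If $s\ge2$, at most $s$ blocks contain varying coordinates. In each of them, $S_e$ must contain $s-1$ prescribed labels. The proportion of $a$-subsets of a $(P-1)$-set containing $s-1$ given points is at most $y^{s-1}$. Thus at most $sy^{s-1}m$ coordinates vary. As $y\le\frac23$, the sequence $sy^{s-1}$ is nonincreasing for $s\ge2$. So the number of varying coordinates is at most $\lfloor2ym\rfloor=D=\log|\A_W|$.
\end{proof}

\begin{example}
Averaging over a uniformly random order does not avoid Theorem \ref{fixed}. In the family above, replace each element of $[k]$ by $K$ identical copies. This changes no frequency. As $K\to\infty$, with probability tending to $1$ a random order meets a copy of every element of $[k]$ before it meets any other element. For such an order, applying \eqref{cut} at that point gives $L\le\log|\A|$ as before. For any other order, $L\le H(C)\le n$, where $n$ is the size of the original ground set. So the average of $L$ is at most $\log|\A|+o(1)$, even if the coupling depends on the order.
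\end{example}

\begin{proof}[Proof of Theorem \ref{complete}]
Assume (3). The uniform distribution on a union-closed family admits no entropy gain, so (1) holds for families with at least two members. It is trivial for a single nonempty set.

Assume (1), and suppose $\mu$ on $\F$ is a counterexample to (2). Put
\[ \F_N=\Bigl\{(A^1,\dots,A^N)\in\F^N:\ \sum_{j}\log\mu(A^j)\ge-NH(\mu)\Bigr\}, \]
viewed as a family on $N$ disjoint copies of the ground set. Since $\mu$ is increasing, $\F_N$ is union-closed and contains the largest member of $\F^N$, which is nonempty.

Under $\mu^N$, the sum in this definition has mean $-NH(\mu)$. It exceeds its mean by an amount in $[0,\sqrt N]$ with probability bounded away from zero. This follows from the central limit theorem, or is trivial if $\mu$ is uniform. Each tuple with this property has measure at most $2^{-NH(\mu)+\sqrt N}$, so
\[ \log|\F_N|\ge NH(\mu)-O(\sqrt N). \]

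By symmetry, all components of a uniform member of $\F_N$ have the same law $\nu$. Subadditivity gives $H(\nu)\ge H(\mu)-O(N^{-1/2})$, and the definition of $\F_N$ gives $\E_\nu\log\mu\ge-H(\mu)$. Therefore
\[ D(\nu\,\|\,\mu)=-H(\nu)-\E_\nu\log\mu=O(N^{-1/2}). \]
So $\nu\to\mu$, and for large $N$ all frequencies in $\F_N$ are less than $u$. This contradicts (1), proving (2).

Assume (2), and let $\mu$ be a distribution of nonzero entropy for which no self-coupling gives a gain. Take distinct $S,T$ in its support. Starting from the coupling $A=B$, remove mass $\epsilon$ from each of $(S,S)$ and $(T,T)$, and add it to each of $(S,T)$ and $(T,S)$. This is still a self-coupling, and the union now has law
\[ \mu-\epsilon\delta_S-\epsilon\delta_T+2\epsilon\delta_{S\cup T}. \]
The derivative of its entropy at $\epsilon=0$ is
\[ \log\mu(S)+\log\mu(T)-2\log\mu(S\cup T), \]
read as $+\infty$ if $\mu(S\cup T)=0$. This derivative cannot be positive. So the support of $\mu$ is union-closed, and taking $S\subset T$ shows that $\mu$ is increasing on it. The support has at least two members, so it contains a nonempty set. By (2), some marginal is at least $u$. This proves (3).
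\end{proof}

\section{Arbitrary orderings}

The family of Lemma \ref{numerical} was built for an order in which $[k]$ comes first. To prove Theorem \ref{any-order} we remove the special coordinates. Every coordinate will lie in some block, and the sets that do not own the block will take pseudorandom values there. Any $k$ coordinates will then nearly determine which block a sample owns.

\begin{proof}[Proof of Theorem \ref{any-order}]
Put $h_0=h(\frac13)$, $b=.901$ and $x=\frac23b$. Then $x>\frac35$. Since $h_0>.9182$, we have $b\bigl(1+\frac43(1-h_0)\bigr)<1$, that is,
\begin{equation}\label{second-condition}
b^2+2xb(1-h_0)<b .
\end{equation}
Fix $\eta\in(0,1)$. For large $k$ let
\[ M=\lfloor2^{\eta^2k/4}\rfloor,\qquad N=\lfloor2^{bh_0k}\rfloor,\qquad m=\lceil b(1-h_0)k\rceil , \]
so that $\log N+m=bk+O(1)$. Implied constants may depend on $\eta$.

A \emph{state} is a pair $t=(\theta,w)\in[M]\times[N]$, and $\theta$ is its \emph{class}. The ground set $V$ is the disjoint union of blocks $E_t$ of size $m$, one for each state.

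We make the following independent random choices. For each class $\theta$ and each $e\in V$, declare $e$ \emph{open} for $\theta$ with probability $b$. For each state $t=(\theta,w)$ and each $e$ open for $\theta$, put $z(t,e)=1$ with probability $\frac23$. In all other cases put $z(t,e)=0$. Write $z(t,T)=(z(t,e))_{e\in T}$.

Call an ordered pair of states $(t,s)$ \emph{bad} if they have the same class or if $\sum_{e\in E_s}z(t,e)>(x+\eta)m$. Given $T\subseteq V$ with $|T|=k$, let $O_\theta$ be the set of elements of $T$ that are open for $\theta$. Call $\theta$ \emph{exceptional} for $T$ if either $|O_\theta|>(b+\frac\eta2)k$, or there is $\theta'<\theta$ with $|O_{\theta'}|\le(b+\frac\eta2)k$ and $|O_\theta\cap O_{\theta'}|>(b^2+\eta)k$.

We claim that for large $k$ the choices can be made so that the following hold, where $t=(\theta,w)$ is a uniform state.
\begin{enumerate}
\item[(a)] For every state $s$, $\Pr[(t,s)\text{ is bad}]\le k^{-2}$.
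\item[(b)] For every $e\in V$, $\Pr[z(t,e)=1]\ge x-k^{-3}$.
\item[(c)] For every $T$ of size $k$, $\Pr[\theta\text{ is exceptional for }T]\le k^{-2}$.
\item[(d)] For every $T$ of size $k$, $H(w\mid\theta,z(t,T))=O(\sqrt k)$.
\end{enumerate}

Expose the random choices one class at a time. Suppose $Y_\theta\in[0,1]$ is determined by the first $\theta$ classes and has conditional mean at most $q$ given the earlier ones. By the Azuma--Hoeffding inequality, the average of the $Y_\theta$ is at most $q+k^{-3}$, except with probability $\exp(-Mk^{-6}/2)$. There are only $2^{O(k^2)}$ statements in (a)--(d), so a union bound applies. It remains to bound the conditional means.

For (a), let $Y_\theta$ be the proportion of states $t$ of class $\theta$ with $\sum_{e\in E_s}z(t,e)>(x+\eta)m$. Each such sum is binomial with parameters $m$ and $x$, so $Y_\theta$ has mean at most $e^{-2\eta^2m}$. The class of $s$ adds at most $1/M$ to the probability in (a).

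For (b), let $Y_\theta$ be the proportion of states $t$ of class $\theta$ with $z(t,e)=0$. Its mean is $1-x$.

For (c), let $Y_\theta$ be the indicator that $\theta$ is exceptional. Given the earlier classes, this is a union of at most $M$ events. Each requires a binomial variable with at most $k$ trials to exceed its mean by at least $\eta k/2$. So the conditional mean is at most $Me^{-\eta^2k/2}$, which is exponentially small.

For (d), let $Y_\theta$ be the entropy of a uniform $w\in[N]$ given $z((\theta,w),T)$, divided by $\log N$. This entropy is the average over $w$ of the logarithm of the number of $w'$ with the same pattern on $T$. Fix $w$, and condition on $O_\theta$ and on the pattern of $w$. Each $w'\neq w$ has that pattern with probability
\[ \pi=\prod_{e\in O_\theta}\bigl(\tfrac23\bigr)^{z((\theta,w),e)}\bigl(\tfrac13\bigr)^{1-z((\theta,w),e)}. \]
Unconditionally, $-\log\pi$ is a sum of $k$ independent bounded variables of mean $bh_0$. As $\log N\le bh_0k$, Jensen's inequality shows that the expected entropy is at most
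\[ \E\log(1+N\pi)\le1+\E\max(0,\log N+\log\pi)=O(\sqrt k). \]
This proves the claim. Fix choices satisfying (a)--(d).

We now define $\mu$ as the law of the following set $A$. Pick a uniform state $t$, and let $A\cap E_t$ be a uniform subset of $E_t$. For $s\ne t$ and $e\in E_s$, omit $e$ from $A$ exactly when $(t,s)$ is not bad and $z(t,e)=1$. By (a) and (b), every element is omitted with probability at least $x-o(1)$. So all marginals are less than $\frac25$ for large $k$.

Take any ordering of $V$, and let $T$ consist of its first $k$ elements. Call a state $t$ \emph{clean} if $(t,s)$ is not bad for any $s$ whose block meets $T$. By (a), a uniform state fails to be clean with probability at most $1/k$. The block of a clean state does not meet $T$, and for such a state
\begin{equation}\label{clean}
T\setminus A=\{e\in T: z(t,e)=1\}\subseteq O_\theta .
\end{equation}
Conditioning on whether $t$ is clean gives $H(z(t,T)\mid A\cap T)\le 2$. With (d), this yields
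\begin{equation}\label{decode}
H(t\mid A\cap T)\le\log M+O(\sqrt k).
\end{equation}
In particular,
\begin{equation}\label{entropy-lower}
H(\mu)=H(A\mid t)+H(t)-H(t\mid A)\ge bk-O(\sqrt k).
\end{equation}

Let $(A,B)$ be any coupling of $\mu$ with itself, and let $C=A\cup B$. Draw states $t=(\theta,w)$ and $t'=(\theta',w')$ from their conditional laws given $A$ and $B$ respectively. Then $(t,A)$ and $(t',B)$ each have the joint law constructed above.

Let $G$ be the event that $t,t'$ are clean and $\theta,\theta'$ are not exceptional for $T$. By (a) and (c), it fails with probability $O(1/k)$. Let $\tau$ record $\theta$, $\theta'$, whether $t=t'$, and whether $G$ holds. Thus $\tau$ is a function of $(t,t')$, and $H(\tau)\le2\log M+2$. By \eqref{cut} and \eqref{decode},
\begin{align*}
L(A,B)&\le H(C\cap T)+H(t\mid A\cap T)+H(t'\mid B\cap T)+H(C\mid t,t')\\
&\le H(C\cap T\mid\tau)+H(C\mid t,t')+4\log M+O(\sqrt k).
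\end{align*}
Let $R_1$ be the number of possible values of $C\cap T$ given $\tau$, and $R_2$ the number of possible values of $C$ given $(t,t')$. The two entropies in the last line sum to at most $\E\log(R_1R_2)$. There are four cases.

If $G$ fails, then $\log(R_1R_2)\le k+2m$. This case contributes $O(1)$ to the expectation.

If $G$ holds and $t=t'$, then $C\cap T$ is determined by $\theta$ and $w$, and only the coordinates of $E_t$ are undetermined given $t$. So $\log(R_1R_2)\le\log N+m=bk+O(1)$.

If $G$ holds, $\theta=\theta'$ and $t\ne t'$, then $T\setminus C\subseteq O_\theta$ by \eqref{clean}, so $\log R_1\le(b+\frac\eta2)k$. The pairs $(t,t')$ and $(t',t)$ are both bad. Hence $E_t\subseteq B$ and $E_{t'}\subseteq A$, and $R_2=1$.

If $G$ holds and $\theta\ne\theta'$, then $T\setminus C\subseteq O_\theta\cap O_{\theta'}$. Neither class is exceptional, so $\log R_1\le(b^2+\eta)k$. Given the states, an undetermined coordinate of $C$ lies in $E_t\setminus B$ or in $E_{t'}\setminus A$. Each of these two sets is determined by the states and has at most $(x+\eta)m$ elements. By \eqref{second-condition},
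\[ \log(R_1R_2)\le(b^2+\eta)k+2(x+\eta)m\le bk+3\eta k+O(1). \]

Since $4\log M\le\eta k$, we conclude that $L(A,B)\le(b+4\eta)k+O(\sqrt k)$, uniformly over orderings and couplings. Together with \eqref{entropy-lower}, this proves the theorem on taking $\eta$ small and then $k$ large.
\end{proof}

Our constructions leave three kinds of argument open. One can use union-closure for more than the bound $H(C)\le\log|\F|$. One can estimate $H(C)$ without conditioning on the samples, which by Theorem \ref{complete} loses nothing in principle. Or one can choose the order of the coordinates, and in particular let each coordinate be chosen as a function of the values of the samples revealed so far. The resulting adaptive version of $L$ is still at most $H(C)$, because each of its terms is at most the information about $C$ revealed at that step.

\begin{question}
Let $\A$ be a family of at least two finite sets in which every element lies in fewer than half of the sets. Must there be random members of $\A$ and an adaptive order for which $L>\log|\A|$?
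\end{question}

Frankl's conjecture would follow if there always are.

\end{document}
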